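\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{definition}{\sc Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\sc Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the splash singularity for viscous MHD]
{A short proof of the splash singularity for the viscous and non-resistive incompressible magnetohydrodynamic equations in 3D}
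\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hong, Luo and Zhao that the free surface of a viscous, non-resistive, incompressible conducting fluid in $\R^3$ can self-intersect in finite time. The Lagrangian equations are posed on a single domain which already touches itself, and the initial gap is placed in the initial value of the flow map. One contraction argument then replaces all the energy estimates uniform in the gap, and also constructs the solution. The magnetic field need not be small or vanish on the free surface, and the surface remains $C^\infty$ up to and including the time of the splash.
\end{abstract}

\maketitle

\section{Introduction}

We study a viscous, incompressible, perfectly conducting fluid which fills a moving bounded domain $\Omega(t)\subset\R^3$. Its velocity $\bu$, magnetic field $\bH$ and total pressure $P$ obey the magnetohydrodynamic (MHD) equations
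\begin{equation}\label{mhd}
\begin{aligned}
\bu_t+\bu\cdot\nabla\bu+\nabla P&=\tfrac1{4\pi}\bH\cdot\nabla\bH+\nu\Delta\bu &&\text{in }\Omega(t),\\
\bH_t+\bu\cdot\nabla\bH&=\bH\cdot\nabla\bu &&\text{in }\Omega(t),\\
\dv\bu=\dv\bH&=0 &&\text{in }\Omega(t),
\end{aligned}
\end{equation}
with viscosity $\nu>0$. Write $\Def\bu=\nabla\bu+\nabla\bu^T$, and let $\bn$ and $\mathcal V$ be the outer unit normal and the normal velocity of $\Gamma(t)=\p\Omega(t)$. The boundary and initial conditions are
\begin{equation}\label{bc}
\begin{gathered}
\nu(\Def\bu)\bn=P\bn,\qquad \bH\cdot\bn=0,\qquad \mathcal V=\bu\cdot\bn\qquad\text{on }\Gamma(t),\\
(\Omega(t),\bu,\bH)|_{t=0}=(\Omega_0,\bu_0,\bH_0).
\end{gathered}
\end{equation}

Splash singularities were discovered for planar water waves by Castro, C\'ordoba, Fefferman, Gancedo and G\'omez-Serrano \cite{CCFGG13}. Coutand and Shkoller \cite{CS14} obtained them for the three-dimensional Euler equations. Both constructions run time backward from a self-touching domain, which viscosity forbids. For the planar Navier--Stokes equations, the authors of \cite{CCFGG19} separate the touching parts by a conformal map, solve forward until the fluid overlaps itself, and conclude by a stability estimate. This method was extended to viscoelastic fluids in \cite{DMS} and to planar MHD by Hao and Yang \cite{HY}.

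In three dimensions, Coutand and Shkoller \cite{CS19} treat the Navier--Stokes equations on a family of domains with a gap of width $\epsilon$, and prove energy estimates independent of $\epsilon$. Hong, Luo and Zhao \cite{HLZ} carried this out for \eqref{mhd}--\eqref{bc}. Their proof uses charts and elliptic constants controlled uniformly in $\epsilon$, a tangential energy estimate, an estimate of the magnetic field, an estimate of the time-differentiated system, and a further tangential estimate for the change in velocity. For the existence of solutions it refers to a modification of the Navier--Stokes theory. Recently Giga and Gu \cite{GG} constructed splash singularities for the Navier--Stokes equations with surface tension. They regard a self-touching domain as part of a flat manifold, and transfer Shibata's $L^p$--$L^q$ well-posedness theory to that setting.

Our purpose is to give a simpler proof of \cite[Theorem 1.1]{HLZ}. Let $\Phi(\cdot,t):\overline{\Omega_0}\to\overline{\Omega(t)}$ be the flow map of $\bu$. We call a solution on $[0,T]$ \emph{strong} if each $\Phi(\cdot,t)$ is an embedding and, on $\Omega_0$,
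\begin{equation}\label{class}
\begin{gathered}
\bu\circ\Phi\in L^2(0,T;H^3)\cap H^1(0,T;H^1),\qquad P\circ\Phi\in L^2(0,T;H^2),\\
\bH\circ\Phi\in L^\infty(0,T;H^2)\cap H^1(0,T;L^2).
\end{gathered}
\end{equation}
Smooth solutions are strong, and so are the solutions of finite energy considered in \cite{HLZ}. The next notion is that of \cite{CS19,HLZ}.

\begin{definition}
A \emph{splash singularity} occurs at time $T^*$ if the free surface stays locally smooth up to and including $T^*$, and two distinct particles of the surface occupy the same point at that time.
\end{definition}

\begin{theorem}[Finite-time splash singularity]\label{main}
For every $\nu>0$ there exist
\begin{enumerate}
\item a bounded connected open set $\Omega_0\subset\R^3$ of class $C^\infty$, with outer unit normal $\mathbf N$,
\item a divergence-free $\bu_0\in C^\infty(\overline{\Omega_0})$ with $[(\Def\bu_0)\mathbf N]\times\mathbf N=0$ on $\p\Omega_0$,
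\item a divergence-free $\bH_0\in C^\infty(\overline{\Omega_0})$ with $\bH_0\cdot\mathbf N=0$ and $\bH_0\not\equiv0$ on $\p\Omega_0$,
\end{enumerate}
for which a splash singularity occurs at a time $T^*\in(0,\infty)$. More precisely, for each $T<T^*$ the problem \eqref{mhd}--\eqref{bc} has exactly one strong solution on $[0,T]$, so every smooth solution with these data agrees with it. The regularity \eqref{class} holds up to $T=T^*$. For $0\le t\le T^*$ the map $\Phi(\cdot,t)|_{\p\Omega_0}$ is a $C^\infty$ immersion, with derivatives of every order bounded uniformly in $t$. Finally, $\Gamma(T^*)=\p\Omega(T^*)$ self-intersects.
\end{theorem}

The magnetic field can be built from any smooth, divergence-free, tangential field on the reference domain. In particular it can be as strong as we wish at the splash point (Remark \ref{rem}).

The proof rests on two observations. First, we label particles by one self-touching domain, and open the gap by taking an initial flow map $\eta_0$ close to the identity. In the Lagrangian equations the gap and the later deformation then enter through the same small quantity $\nabla\eta-I$. Thus no family of domains has to be estimated, and no separate stability theorem is needed. Second, the nonlinear errors in the divergence and boundary conditions can be written without the pressure, as functions on the whole domain which lie in $L^2H^2\cap H^1L^2$. Such errors are removed by solving a \emph{stationary} Stokes problem at each time, and what remains is solved by an eigenfunction expansion. We therefore need neither fractional time derivatives nor any cited theorem on time-dependent Stokes or free-boundary problems.

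Several ingredients are borrowed. Closing a small gap with a velocity of unit size is the mechanism of \cite{CCFGG19,CS19}. Self-touching reference domains appear in \cite{CS14,GG}. Perturbing the Stokes system in Lagrangian variables goes back to Solonnikov \cite{Sol} and Beale \cite{Beale}. The elimination of $\bH$ by the frozen-in law is classical; see for instance \cite{GW}. The $C^\infty$ regularity of the surface, which goes beyond the $H^{5/2}$ bound of \cite{HLZ}, comes from the relabelling argument of Ebin and Marsden \cite{EM}, in the form of Angenent's parameter trick \cite{Ang}.

Section \ref{sec2} lists the standard facts we use, and Section \ref{sec3} gives the initial data explicitly. Section \ref{sec4} solves the Lagrangian problem. Theorem \ref{main} is proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Some notations}
We write $x=(x',x_3)$, $\Delta'=\p_1^2+\p_2^2$ and $B_r=B(0,r)$, and denote the standard basis by $e_1,e_2,e_3$. For a vector field, $(\nabla v)_{ij}=\p_jv_i$. The divergence of a matrix is taken row by row, and
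\[
S(v,q)=\Def v-qI.
\]
The norm of $H^k$ is $\|\cdot\|_k$, and $L^2H^k$ stands for $L^2(0,T;H^k)$, with similar abbreviations for other spaces. We always take $T\le1$, and \emph{constants $C$ never depend on $T$}.

Replacing $t$ by $\nu t$ and $(\bu,P,\bH)$ by $(\bu/\nu,\,P/\nu^2,\,\bH/(\nu\sqrt{4\pi}))$ turns both coefficients $\nu$ and $\frac1{4\pi}$ into $1$. We use this normalization from now on.

\subsection{Known facts on smooth domains}
Let $D\subset\R^3$ be a bounded $C^\infty$ domain.

\begin{enumerate}
\item[(F1)] (Sobolev, Rellich.) $H^2\subset C(\overline D)$, $H^1\subset L^4$, and $H^1\subset L^2$ compactly. Hence multiplication is bounded from $H^1\times H^1$ to $L^2$, and from $H^2\times H^k$ to $H^k$ for $k=0,1,2$.

\item[(F2)] (Korn.) $\|v\|_1\le C(\|v\|_0+\|\Def v\|_0)$ for $v\in H^1$.

\item[(F3)] $L^2H^3\cap H^1H^1\subset C([0,T];H^2)$. If $w(0)=0$, then
\[
\|w\|_{L^\infty H^2}\le C(\|w\|_{L^2H^3}+\|w_t\|_{L^2H^1}).
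\]
See \cite[Chapter 1, Theorem 3.1]{LM}. To see that $C$ is independent of $T$, reflect $w$ evenly about $t=T$ and extend by zero.

\item[(F4)] If $p\in H^1_0$ and $\Delta p\in L^2$, then $p\in H^2$ and $\|p\|_2\le C\|\Delta p\|_0$.

\item[(F5)] Let $k\in\{1,2\}$, $g\in H^{k-1}(D)$ and $\sigma\in H^{k-1/2}(\p D)$. Suppose that $(z,r)\in H^1\times L^2$ satisfies $\dv z\in H^k$ and
\[
\int_D z\cdot\phi+S(z,r):\nabla\phi=\int_Dg\cdot\phi+\int_{\p D}\sigma\cdot\phi\qquad\text{for all }\phi\in H^1(D).
\]
Then $(z,r)\in H^{k+1}\times H^k$.
\end{enumerate}
Fact (F5) is the regularity theorem for the stationary Stokes system with prescribed stress; see \cite[Section IV.7]{BF} and \cite{ADN}. It reduces to the case $\dv z=0$ on subtracting $\nabla p$ from $z$, where $p\in H^{k+2}$ and $\Delta p=\dv z$.

\section{Construction of the initial data}\label{sec3}

\subsection{The reference domain}

\begin{definition}[The domain $\Omega$]
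Fix a bounded connected open set $\Omega\subset\R^3$ which is of class $C^\infty$ near every boundary point other than the origin, and for which $\Omega\cap B_2=\omega_+\cup\omega_-$, where
\[
\omega_+=\{x\in B_2:x_3>|x'|^2\},\qquad \omega_-=\{x\in B_2:x_3<0\}.
\]
Let $M$ be $\overline\Omega$ with the origin replaced by two points $X_+$ and $X_-$, attached to $\omega_+$ and $\omega_-$ respectively.
\end{definition}

To obtain such a set, continue $\omega_\pm$ a little beyond $B_2$, round the edges, and join the two pieces by a tube outside $B_2$. It is essentially the domain of \cite{CS19,HLZ} with the gap closed. The space $M$ is a compact smooth manifold with interior $\Omega$. We denote its boundary by $\Gamma$ and the outer unit normal by $N$. The position map $\iota:M\to\R^3$, $\iota(x)=x$, is an immersion which identifies only $X_+$ and $X_-$. A function in $C^\infty(M)$ may take different values at these two points. From now on $H^k$ is the usual Sobolev space of the open set $\Omega$, defined by weak derivatives.

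Push the boundary of $\Omega$ slightly inward near $X_\mp$. This gives two bounded $C^\infty$ domains $D_\pm\subset\Omega$ with $\Omega\setminus D_\pm\subset\omega_\mp\cap B_{1/2}$. Fix $\zeta_\pm\in C^\infty(M)$ with
\[
\zeta_++\zeta_-=1,\qquad \zeta_\pm=0\ \text{ on }\omega_\mp\cap B_1 .
\]
Since $\Omega=D_+\cup D_-$, the norm of $H^k(\Omega)$ is equivalent to the sum of the norms of $H^k(D_\pm)$. So (F1)--(F3) hold on $\Omega$, with $M$ in place of $\overline D$. Splitting a function as $\zeta_+p+\zeta_-p$ gives Green's formula on $\Omega$. It also gives (F4), because $\zeta_\pm p\in H^1_0(D_\pm)$ and $\|p\|_1\le C\|\Delta p\|_0$ for $p\in H_0^1(\Omega)$. The same splitting handles the Stokes system.

\begin{lemma}[The stationary Stokes problem]\label{stat}
Given a vector $g$, a scalar $h$ and a matrix $F$ in $L^2(\Omega)$, there is a unique $(z,r)\in H^1\times L^2$ such that
\begin{equation}\label{weak}
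\dv z=h,\qquad \int_\Omega z\cdot\phi+(S(z,r)-F):\nabla\phi=\int_\Omega g\cdot\phi\quad\text{for all }\phi\in H^1 .
\end{equation}
For $k=0,1,2$ it satisfies
\begin{equation}\label{ell}
\|z\|_{k+1}+\|r\|_k\le C\big(\|g\|_{\max(k-1,0)}+\|h\|_k+\|F\|_k\big).
\end{equation}
When $h,F\in H^1$, we have $z-\dv(S(z,r)-F)=g$ in $\Omega$ and $S(z,r)N=FN$ on $\Gamma$.
\end{lemma}

\begin{proof}
By (F2), the form
\[
a(z,\phi)=\int_\Omega z\cdot\phi+\Def z:\nabla\phi=\int_\Omega z\cdot\phi+\tfrac12\Def z:\Def\phi
\]
is an equivalent inner product on $H^1$. The map $\dv:H^1\to L^2$ is onto: extend $h$ by zero and take the gradient of its Newtonian potential. Let $V\subset H^1$ be its kernel. By the Riesz theorem there is a unique $z$ with $\dv z=h$ for which the functional
\[
\phi\mapsto a(z,\phi)-\int_\Omega (g\cdot\phi+F:\nabla\phi)
\]
vanishes on $V$. As $\dv$ is onto, this functional equals $\int_\Omega r\dv\phi$ for a unique $r\in L^2$. This proves unique solvability and the case $k=0$.

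Let $\zeta=\zeta_\pm$, and test \eqref{weak} with $\zeta\phi$, where $\phi\in H^1(D_\pm)$. We find that $(\zeta z,\zeta r)$ satisfies \eqref{weak} on $D_\pm$, with data
\[
g'=\zeta g-(S(z,r)-F)\nabla\zeta,\quad h'=\zeta h+z\cdot\nabla\zeta,\quad F'=\zeta F+z\otimes\nabla\zeta+\nabla\zeta\otimes z .
\]
Take $k=1$ and then $k=2$. The previous case gives $(z,r)\in H^k\times H^{k-1}$, so $g'\in H^{k-1}$ and $h',F'\in H^k$. Apply (F5), with force $g'-\dv F'$ and with the normal trace of $F'$ as boundary stress. It gives $(\zeta z,\zeta r)\in H^{k+1}\times H^k$. Adding the two pieces and using the closed graph theorem, we get \eqref{ell}. The last assertion follows from Green's formula.
\end{proof}

\subsection{The initial domains}
Let $\chi\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$. The field $\curl(\chi x_1e_2)$ is divergence-free, is supported in $B_1$, and equals $e_3$ on $B_{1/2}$. Define $\eta_0^\epsilon\in C^\infty(M;\R^3)$ to be its time-$\epsilon$ flow on $\omega_+$, and $\iota$ on the rest of $\Omega$. Then
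\begin{equation}\label{eta0}
\det\nabla\eta_0^\epsilon=1,\qquad\|\eta_0^\epsilon-\iota\|_3\le C\epsilon\qquad(0<\epsilon\le1).
\end{equation}
For small $\epsilon>0$ the flow carries $\overline{\omega_+}$ into $\{x_3>0\}$. Indeed, points with $|x|\le\frac14$ are translated by $\epsilon e_3$, while the others have $x_3\ge c>0$ and move by at most $C\epsilon$. The flow is also a bijection of $B_1$ which fixes all other points. Hence $\eta_0^\epsilon$ is injective on $M$, and
\[
\Omega_0=\eta_0^\epsilon(\Omega)
\]
is a bounded connected $C^\infty$ domain.

\subsection{The initial velocity field}
Choose $\varphi\in C_c^\infty(\{|x'|<\frac12\})$ with $\Delta'\varphi(0)=-1$, and $\theta\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$. Put
\[
\Psi=\theta(x_3)\big(\varphi+\tfrac12x_3^2\Delta'\varphi\big),\qquad
v_0=\begin{cases}(\p_1\p_3\Psi,\ \p_2\p_3\Psi,\ -\Delta'\Psi)&\text{in }\omega_-,\\ 0&\text{in }\Omega\setminus\omega_-.\end{cases}
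\]
Then $v_0\in C^\infty(M)$. On the plane $x_3=0$ we have $\p_3\Psi=0$ and $\p_3^2\Psi=\Delta'\Psi$. In $\omega_-$ the components of $(\Def v_0)e_3$ are $\p_\alpha(\p_3^2\Psi-\Delta'\Psi)$ for $\alpha=1,2$, and $-2\Delta'\p_3\Psi$. Therefore
\begin{equation}\label{v0}
\dv v_0=0,\qquad(\Def v_0)N=0\ \text{on }\Gamma,\qquad v_0(X_-)=e_3,\qquad v_0=0\ \text{in }\omega_+ .
\end{equation}
Since $\eta_0^\epsilon=\iota$ in $\omega_-$, the field $\bu_0=v_0\circ(\eta_0^\epsilon)^{-1}$ satisfies condition (2) of Theorem \ref{main}.

\subsection{The initial magnetic field}
Fix any $b\in C^\infty(M;\R^3)$ with $\dv b=0$ in $\Omega$, and with $b\cdot N=0$ and $b\not\equiv0$ on $\Gamma$. For example, take $\rho\in C^\infty(M)$ with $\rho=0$ and $\nabla\rho=N$ on $\Gamma$. Then the field
\begin{equation}\label{xi}
\xi_s=\curl(\rho s)=\nabla\rho\times s\qquad(s\in\R^3)
\end{equation}
has these properties for every $s\neq0$. Define $\bH_0$ by
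\[
\bH_0\circ\eta_0^\epsilon=(b\cdot\nabla)\eta_0^\epsilon .
\]
This is the push-forward of $b$ by a volume-preserving diffeomorphism from $M$ to $\overline{\Omega_0}$, so it satisfies condition (3) of Theorem \ref{main}.

\section{Existence and uniform estimates}\label{sec4}

\subsection{Reformulation in Lagrangian coordinates}\label{lagr}
Given a map $\eta:M\to\R^3$, let $A$ be the adjugate matrix of $\nabla\eta$. It is a polynomial in $\nabla\eta$, and equals $(\nabla\eta)^{-1}$ when $\det\nabla\eta=1$. Set $\Def_\eta v=\nabla v\,A+(\nabla v\,A)^T$. For data $(\eta_0,v_0,b)\in H^3\times H^3\times H^3$ we consider the problem
\begin{subequations}\label{L}
\begin{alignat}{2}
v_t-\dv\big((\Def_\eta v)A^T\big)+A^T\nabla q&=(b\cdot\nabla)^2\eta\quad&&\text{in }\Omega,\label{La}\\
\tr(\nabla v\,A)&=0&&\text{in }\Omega,\label{Lb}\\
\nabla\eta^T(\Def_\eta v)A^TN&=qN&&\text{on }\Gamma,\label{Lc}\\
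\eta=\eta_0+\textstyle\int_0^tv,\qquad v(0)&=v_0.&&\label{Ld}
\end{alignat}
\end{subequations}
We call the data \emph{compatible} if, with $A_0$ the adjugate of $\nabla\eta_0$,
\begin{equation}\label{comp}
\det\nabla\eta_0=1,\quad\tr(\nabla v_0\,A_0)=0\quad\text{in }\Omega,\qquad(\Def_{\eta_0}v_0)A_0^TN=0\quad\text{on }\Gamma.
\end{equation}
The data $(\eta_0^\epsilon,v_0,b)$ of Section \ref{sec3} are compatible, by \eqref{eta0}, \eqref{v0} and the fact that $\eta_0^\epsilon=\iota$ in $\omega_-$. Since $\p_t\det\nabla\eta=\tr(\nabla v\,A)$, any solution with compatible data has $\det\nabla\eta=1$.

For the data of Section \ref{sec3}, problem \eqref{L} is equivalent to \eqref{mhd}--\eqref{bc} as long as $\eta(\cdot,t)$ is injective on $M$. The correspondence is
\begin{equation}\label{euler}
\eta=\Phi\circ\eta_0^\epsilon,\qquad\bu\circ\eta=v,\qquad P\circ\eta=q,\qquad\bH\circ\eta=(b\cdot\nabla)\eta .
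\end{equation}
To see this, note that the induction equation is the linear ordinary differential equation $\p_t(\bH\circ\eta)=\nabla v\,A\,(\bH\circ\eta)$. Its unique solution with the given initial value is $(b\cdot\nabla)\eta$. This formula gives $(\bH\cdot\nabla\bH)\circ\eta=(b\cdot\nabla)^2\eta$. It also shows that $\bH$ is the push-forward of $b$ by a volume-preserving map, so that $\dv\bH=0$ and $\bH\cdot\bn=0$. Equation \eqref{Lb} says $\dv\bu=0$. By the Piola identity $\dv A^T=0$, equation \eqref{La} is the momentum equation. Finally, $\bn\circ\eta$ is parallel to $A^TN$, so \eqref{Lc} is the stress condition multiplied by the invertible matrix $\nabla\eta^T$. This multiplication gives the pressure a constant coefficient on the boundary.

Problem \eqref{L} makes sense whether or not $\eta(\cdot,t)$ is injective.

\subsection{The contraction estimate}
We use the Banach spaces
\begin{align*}
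\cX_T&=\{(v,q):\ v\in L^2H^3\cap C([0,T];H^2),\ v_t\in L^2H^1,\ q\in L^2H^2\},\\
\cY_T&=\{F\in L^2H^2\cap L^\infty H^1:\ F_t\in L^2L^2\},\\
\cZ_T&=\{E\in L^\infty H^2:\ E_t\in L^2H^1\},
\end{align*}
each normed by the sum of the norms listed. By (F1) and the Leibniz rule,
\begin{equation}\label{mult}
\|EF\|_W\le C\|E\|_{\cZ_T}\|F\|_W\qquad\text{for }W=\cZ_T,\ \cY_T,\ L^2H^1 .
\end{equation}
The definitions and H\"older's inequality in time give
\begin{equation}\label{gain}
\|\nabla v\|_{\cY_T}\le C\|(v,q)\|_{\cX_T},\qquad
\Big\|\int_0^tv\Big\|_{L^\infty H^3}+\Big\|\int_0^t\nabla v\Big\|_{\cZ_T}\le C\sqrt T\,\|(v,q)\|_{\cX_T}.
\end{equation}

\begin{proposition}\label{key}
For each $R>0$ there are $\kappa_0\in(0,1]$ and $C_0>0$ with the following property. Let $0<\kappa\le\kappa_0$ and $0<T\le\kappa^2$, and let $\mathcal D$ be the open set of data with
\[
\|\eta_0-\iota\|_3<\kappa,\qquad\|v_0\|_3+\|b\|_3<R .
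\]
For compatible data in $\mathcal D$, problem \eqref{L} has exactly one solution $(v,q)\in\cX_T$, and
\begin{equation}\label{est}
\|(v-v_0,q)\|_{\cX_T}+\|\nabla\eta-I\|_{\cZ_T}\le C_0\kappa .
\end{equation}
The solution map is the restriction of a $C^\infty$ map from $\mathcal D$ to $\cX_T$.
\end{proposition}

We first solve the linear problem.

\begin{lemma}\label{lin}
Let $f\in L^2H^1$, and let $h,F\in\cY_T$ vanish at $t=0$. Then the problem
\begin{equation}\label{stokes}
w_t-\dv S(w,q)=f,\quad\dv w=h\ \text{ in }\Omega,\qquad S(w,q)N=FN\ \text{ on }\Gamma,\qquad w(0)=0
\end{equation}
has a unique solution $(w,q)=\mathcal L(f,h,F)\in\cX_T$, and
\[
\|(w,q)\|_{\cX_T}\le C\big(\|f\|_{L^2H^1}+\|h\|_{\cY_T}+\|F\|_{\cY_T}\big).
\]
\end{lemma}

\begin{proof}
For zero data, testing with $w$ gives $\frac{d}{dt}\|w\|_0^2\le0$. So $w=0$, and then $q=0$ because $\nabla q=0$ and $q|_\Gamma=0$. We construct a solution in three steps. Each is a linear operation, bounded uniformly in $T\le1$ in the spaces named.

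\emph{Step 1: removing $h$ and $F$.} At each time let $(z,r)$ solve \eqref{weak} with data $g=0$, $h(t)$, $F(t)$. The case $k=2$ of \eqref{ell} gives $(z,r)\in L^2H^3\times L^2H^2$. The solution operator does not depend on $t$, so the case $k=0$ gives $z_t\in L^2H^1$ and $z(0)=0$. Subtracting $(z,r)$ reduces \eqref{stokes} to the case $h=0$, $F=0$, with force
\[
\tilde f=f-z_t+z+\dv F\in L^2H^1 .
\]

\emph{Step 2: making the force divergence-free.} Let $p(t)\in H^1_0$ solve $\Delta p=\dv\tilde f$. By (F4), $p\in L^2H^2$. Subtracting $p$ from the pressure leaves the boundary condition unchanged. It replaces the force by $g=\tilde f-\nabla p\in L^2(0,T;V)$. Here it matters that $V=\{\phi\in H^1:\dv\phi=0\}$ carries no boundary condition.

\emph{Step 3: expansion in eigenfunctions.} The embedding $V\subset L^2$ is compact. So $V$ has an $a$-orthonormal basis $(\beta_j)$ with $a(\beta_j,\phi)=\lambda_j\int_\Omega\beta_j\cdot\phi$ for all $\phi\in V$, where $\lambda_j\ge1$. Write $g=\sum g_j(t)\beta_j$ and solve
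\[
y_j'+(\lambda_j-1)y_j=g_j,\qquad y_j(0)=0 .
\]
Multiplying by $y_j'$ and integrating gives $\int_0^T|y_j'|^2\le\int_0^T|g_j|^2$. Hence $y=\sum y_j\beta_j$ lies in $H^1(0,T;V)$, vanishes at $t=0$, and satisfies for almost every $t$
\[
a(y,\phi)=\int_\Omega(g+y-y_t)\cdot\phi\qquad\text{for all }\phi\in V .
\]
Thus $y(t)$ is the velocity in Lemma \ref{stat} for the force $g+y-y_t\in L^2H^1$, with $h=0$ and $F=0$. Let $\pi(t)$ be the corresponding pressure. By that lemma, $(y,\pi)\in L^2H^3\times L^2H^2$, $y_t-\dv S(y,\pi)=g$, and $S(y,\pi)N=0$.

The solution is $(w,q)=(z+y,\ r+p+\pi)$. Its norm in $C([0,T];H^2)$ is controlled by (F3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Constants may now depend on $R$, but not on $\kappa\le1$. Let $\mathcal B$ be the closed unit ball of $\{(w,q)\in\cX_T:w(0)=0\}$. For any data in $\mathcal D$, put $v=v_0+w$ and $\eta=\eta_0+\int_0^tv$, and define
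\begin{gather*}
h=\tr\big(\nabla v\,(I-A)\big),\qquad F=\Def v-\nabla\eta^T(\Def_\eta v)A^T,\qquad G=(\Def_\eta v)A^T-\Def v,\\
f=\dv G+(I-A^T)\nabla q+(b\cdot\nabla)^2\eta+\dv\Def v_0 .
\end{gather*}
Then \eqref{La}--\eqref{Lc} read
\[
w_t-\dv S(w,q)=f,\qquad\dv v=h,\qquad S(v,q)N=FN .
\]
For compatible data, $\dv v_0=h(0)$ and $(\Def v_0)N=F(0)N$. In that case \eqref{L} says exactly that $(w,q)$ is a fixed point of
\[
\mathcal T(w,q)=\mathcal L\big(f,\ h-h(0),\ F-F(0)\big).
\]

Call a function on $\mathcal B$ \emph{small} in a space $W$ if both its supremum and its Lipschitz constant, measured in $W$, are at most $C\kappa$. By \eqref{gain} and $\sqrt T\le\kappa$, the matrix
\[
E=\nabla\eta-I=(\nabla\eta_0-I)+\int_0^t\nabla v
\]
is small in $\cZ_T$. By \eqref{mult}, so is $c(E)$ for any fixed polynomial $c$ with $c(0)=0$.

The entries of $h$, $F$ and $G$ are finite sums of terms $c(E)\p_jv_i$ with such polynomials $c$. The entries of $(I-A^T)\nabla q$ are finite sums of terms $c(E)\p_jq$. So \eqref{mult} and \eqref{gain} show that $h,F,G$ are small in $\cY_T$, and that $\dv G$ and $(I-A^T)\nabla q$ are small in $L^2H^1$. The functions $h(0)$ and $F(0)$ depend only on the data, and have $H^2$ norm at most $C\kappa$. The two remaining terms of $f$ are small in $L^2H^1$ by \eqref{gain} and the linear estimates
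\[
\|(b\cdot\nabla)^2\eta\|_{L^2H^1}\le C\sqrt T\,\|b\|_2^2\,\|\eta\|_{L^\infty H^3},\qquad\|\dv\Def v_0\|_{L^2H^1}\le C\sqrt T\,\|v_0\|_3 .
\]
By Lemma \ref{lin}, $\mathcal T$ is small in $\cX_T$. Choose $\kappa_0$ so that its supremum and Lipschitz constant are at most $\frac12$. Then $\mathcal T$ has a unique fixed point in $\mathcal B$, and \eqref{est} holds.

To prove uniqueness in all of $\cX_T$, let $(v,q)$ be any solution and put $m(\tau)=\|(v-v_0,q)\|_{\cX_\tau}$. This function is continuous on $(0,T]$ and tends to $0$ as $\tau\to0$. If $m(\tau)\le1$, the bound on $\mathcal T$ over $[0,\tau]$ gives $m(\tau)\le\frac12$. Hence $m(T)\le\frac12$, and $(v-v_0,q)$ is the fixed point found above.

Finally, $\mathcal T$ is a continuous polynomial map of $(w,q,\eta_0,v_0,b)$. The fixed point is interior to $\mathcal B$, and there the derivative of $\mathcal T$ in $(w,q)$ has norm at most $\frac12$. By the implicit function theorem, the fixed point is a $C^\infty$ function on $\mathcal D$.
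\end{proof}

\section{Proof of the Main Theorem}\label{sec5}

Proposition \ref{key} already keeps $\eta(\cdot,t)$ an $H^3$ immersion, which is the local regularity obtained in \cite{HLZ}. The next lemma serves only to improve this to $C^\infty$ on the surface.

\begin{lemma}\label{smooth}
Suppose that the compatible data in Proposition \ref{key} belong to $C^\infty(M)$. Then $\eta(\cdot,t)|_\Gamma$ is $C^\infty$, and its tangential derivatives of all orders are continuous on $\Gamma\times[0,T]$.
\end{lemma}

\begin{proof}
Let $\psi_s$ be the time-one flow of the field $\xi_s$ in \eqref{xi}. It is a volume-preserving diffeomorphism of $M$, jointly smooth in $(s,x)$, and $\psi_0$ is the identity. Composing with $\psi_s$ only relabels the particles. So, by the chain rule, $(v\circ\psi_s,q\circ\psi_s)\in\cX_T$ solves \eqref{L}, with flow map $\eta\circ\psi_s$ and with the compatible data
\[
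\big(\eta_0\circ\psi_s,\ \ v_0\circ\psi_s,\ \ (\nabla\psi_s)^{-1}(b\circ\psi_s)\big).
\]
These data depend smoothly on $s$ in $H^3$, and lie in $\mathcal D$ for small $s$. By the uniqueness and smooth dependence in Proposition \ref{key}, the map $s\mapsto\eta\circ\psi_s$ is $C^\infty$ near $s=0$, with values in $C(M\times[0,T])$.

Now evaluate at a point $X\in\Gamma$, and restrict $s$ to the plane $N(X)^\perp$. The map $s\mapsto\psi_s(X)$ has derivative $s\mapsto N(X)\times s$ at $0$, so it is a smooth chart of $\Gamma$ near $X$. In this chart $\eta$ is a $C^\infty$ function with values in $C([0,T])$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $v_0$ and $b$ from Section \ref{sec3}, and fix $R>\|v_0\|_3+\|b\|_3$. Let $T>0$ be small, and set
\[
\kappa=\sqrt T,\qquad\epsilon=T^2 .
\]
By \eqref{eta0}, Proposition \ref{key} applies to $(\eta_0^\epsilon,v_0,b)$. The resulting map $\eta$ lies in $C([0,T];C^1(M))$. By \eqref{eta0}, \eqref{est} and (F1),
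\begin{equation}\label{close}
|\nabla\eta-I|\le\tfrac12,\qquad|\eta-\iota-tv_0|\le CT^{3/2}\qquad\text{on }M\times[0,T],
\end{equation}
where matrices carry the operator norm.

The first bound has two elementary consequences. Call $(X,Y)$ a \emph{double pair} at time $t$ if $X\ne Y$ in $M$ and $\eta(X,t)=\eta(Y,t)$.
\begin{enumerate}
\item[(a)] \emph{The points of a double pair are at least a fixed distance apart in $M$.} Indeed, $M$ is covered by open sets in which any two points $X,Y$ are joined by a path in $M$ of length at most $\frac32|\iota(X)-\iota(Y)|$. On such a set $|\eta(X,t)-\eta(Y,t)|\ge\frac14|\iota(X)-\iota(Y)|$, so $\eta(\cdot,t)$ is injective there. Now take a Lebesgue number of the cover.
\item[(b)] \emph{Let $K=\overline B(X,r)\subset\Omega$ and $Y\in M\setminus K$. If $|\eta(X,t)-\eta(Y,t)|\le r/2$, then there is a double pair at time $t$.} Indeed, $x\mapsto x-\eta(x,t)+\eta(Y,t)$ is a contraction of $K$ into itself, and its fixed point has the same image as $Y$.
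\end{enumerate}

Apply (b) at time $T$, with $X=Te_3$, $r=T/2$ and $Y=X_-$. The ball $K$ lies in $\omega_+$. By \eqref{v0}, the map $\iota+Tv_0$ sends both $X$ and $Y$ to $Te_3$. So \eqref{close} gives, for small $T$,
\[
|\eta(X,T)-\eta(Y,T)|\le 2CT^{3/2}\le T/4 .
\]
Thus there is a double pair at time $T$. There is none at time $0$, because $\eta_0^\epsilon$ is injective. By (a) and compactness, the set of times having a double pair is closed. It therefore has a least element $T^*\in(0,T]$.

Let $(X,Y)$ be any double pair at time $T^*$. If $X\in\Omega$, then (b), applied to a small ball about $X$, gives a double pair at times slightly before $T^*$. This is impossible, so $X\in\Gamma$, and likewise $Y\in\Gamma$. It follows that $\eta(\cdot,T^*)$ maps $\Omega$ diffeomorphically onto an open set $\Omega(T^*)$, whose boundary is $\Gamma(T^*)=\eta(\Gamma,T^*)$. This boundary self-intersects at $\eta(X,T^*)$. By Lemma \ref{smooth}, $\eta(\cdot,t)|_\Gamma$ is a $C^\infty$ immersion with uniformly bounded derivatives for $t\le T^*$.

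For $t<T^*$ the map $\eta(\cdot,t)$ embeds $M$, so \eqref{euler} defines a strong solution of \eqref{mhd}--\eqref{bc}. It has the regularity \eqref{class} up to $T^*$, since $(v,q)\in\cX_T$ and $(b\cdot\nabla)\eta\in H^1H^2$. By Section \ref{lagr}, any strong solution with the same data on an interval $[0,T']\subset[0,T^*)$ gives a solution of \eqref{L} in $\cX_{T'}$. By Proposition \ref{key}, applied on $[0,T']$, it coincides with ours.
\end{proof}

\begin{remark}\label{rem}
The field $b$ affects only how small $T$ must be. By (a) and \eqref{close}, all double pairs tend to $\{X_+,X_-\}$ as $T\to0$. Moreover $|\bH\circ\eta|=|\nabla\eta\,b|\ge\frac12|b|$. Take $b=\lambda\,\nabla\rho\times e_1$ with $\lambda>0$, so that $|b(X_\pm)|=\lambda$. For small $T$ we then have $|\bH|\ge\lambda/4$ on both sheets at every splash point, and $\lambda$ is arbitrary.
\end{remark}

\end{document}
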